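\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\oD}{\overline{\mathbb{D}}}
\newcommand{\CE}{\mathbb{CE}_d}
\newcommand{\CEe}{\mathbb{CE}_d^{\mathrm{emb}}}
\newcommand{\Mfld}{\mathrm{Mfld}_d^{\mathrm{CO}}}
\newcommand{\Disk}{\mathrm{Disk}_d^{\mathrm{CO}}}
\newcommand{\Hilb}{\mathsf{Hilb}}
\newcommand{\Ind}{\operatorname{Ind}(\Hilb)}
\newcommand{\Lan}{\mathrm{Lan}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Harm}{\mathrm{Harm}}
\newcommand{\Hf}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fG}{\mathbb{G}}
\newcommand{\va}{\mathbf{1}}
\newcommand{\hot}{\mathbin{\hat\otimes}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator*{\colim}{colim}

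\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\begin{center}
{\LARGE\bf Wick contractions as M\"obius compressions: a short proof for conformally flat disk algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\begin{center}\textbf{\large Abstract}\end{center}

Moriwaki showed that the free scalar field in dimension $d\geq3$ defines an algebra over the conformally flat disk operad in ind-Hilbert spaces. He also showed that its Wick contraction is bounded exactly when the two disks have disjoint closures, and that the products do not extend to the Fock space. We give a short proof of these results. The contraction is the matrix coefficient of a single M\"obius self-map of the disk. For separated disks this map is a dilation up to automorphisms, so the contraction is diagonal and its norm is an elementary function of the inversive distance. The same normal form, with a connectedness argument, gives Moriwaki's theorem on the invariant state on the sphere for $d\geq2$.

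\tableofcontents

\begin{center}\textbf{\large Introduction}\end{center}

\emph{Factorization homology} extends an algebra defined on disks to an invariant of manifolds by left Kan extension \cite{Lu,AF}. Motivated by the factorization algebras of Costello--Gwilliam \cite{CG}, Moriwaki \cite{Mo1} introduced a version for conformal geometry. Its coefficients are algebras over an operad $\CE$ of conformal embeddings of the unit disk $\bD\subset\R^d$, with values in the ind-category $\Ind$ of separable Hilbert spaces.

The central part of \cite{Mo1} is the construction of such an algebra from the free scalar field. The analytic problem is to decide when the Green function between two disjoint balls is a bounded functional on a Hilbert tensor product. It is solved there through a representation of $\mathfrak{so}(d+1,1)$, a comparison of three inner products on harmonic polynomials, an upper estimate for the matrix entries, and separate lower estimates for $d=3$ and $d\geq4$.

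In this paper we replace all of this by one identity, which also computes the norm exactly. No lemma of \cite{Mo1} is assumed.

\bigskip
\begin{center}{\bf 0.1. The theorems}\end{center}

Let $d\geq3$ and $\nu=\frac{d-2}{2}$. The one-particle space $\Hf$ is the completion of the harmonic polynomials whose reproducing vectors $E_x$, $x\in\bD$, satisfy
\begin{equation}\label{eq_kernel}
(E_x,E_y)=(1-2x\cdot y+|x|^2|y|^2)^{-\nu}.
\end{equation}
An element of $\CEe(n)$ is an $n$-tuple of orientation-preserving M\"obius maps $\bD\to\bD$ with disjoint images. It belongs to $\CE(n)$ if the closures of the images are disjoint. The other terms below are defined in Section \ref{sec_def}.

\begin{mainthm}[{\cite[Theorems 2.31, 2.33 and 2.40]{Mo1}}]\label{thmA}
Let $d\geq3$.
\begin{enumerate}
\item Let $(g_1,g_2)\in\CEe(2)$. A bounded functional $C_{g_1,g_2}$ on $\Hf\hot\Hf$ with
\begin{equation}\label{eq_C}
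C_{g_1,g_2}(E_x\otimes E_y)=\frac{\Omega_{g_1}(x)^\nu\,\Omega_{g_2}(y)^\nu}{|g_1x-g_2y|^{d-2}}\qquad(x,y\in\bD)
\end{equation}
exists if and only if $(g_1,g_2)\in\CE(2)$.
\item These contractions make $V=\bigoplus_{p\geq0}^{\mathrm{alg}}\Sym^p\Hf$ a $\CE$-algebra with Hilbert space filtration $H^k=\bigoplus_{p\leq k}\Sym^p\Hf$. It satisfies (U), (D) and $\dim V_0=1$.
\item Some operation of this algebra has no bounded extension to the Fock space $\cF$, the Hilbert space completion of $V$.
\end{enumerate}
\end{mainthm}

\begin{mainthm}[{\cite[Theorems 3.5 and 3.22]{Mo1}}]\label{thmB}
Let $d\geq2$, and let $V$ be any $\CE$-algebra with Hilbert space filtration.
\begin{enumerate}
\item The left Kan extension $\Lan_V:\Mfld\to\Ind$ is symmetric monoidal.
\item If $V$ satisfies (U), (D) and $\dim V_0=1$, then the space
\[
\Hom_{\Ind}(\Lan_V(S^d),\C)^{\mathrm{Conf}^+(S^d)}
\]
is one-dimensional. It is spanned by a state whose restriction to the disk is the vacuum expectation value.
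\end{enumerate}
\end{mainthm}

\bigskip
\begin{center}{\bf 0.2. The contraction is a unary operation}\end{center}

Let $J(x)=x/|x|^2$. Every M\"obius map $h$ with $h(\bD)\subset\bD$, of either orientation, acts on $\Hf$ by an operator $\pi(h)$ of norm at most one. If $g_1(\bD)$ and $g_2(\bD)$ are disjoint, then $Jg_1^{-1}g_2$ is such a map. The identity behind our proof is
\begin{equation}\label{eq_key}
C_{g_1,g_2}(v\otimes w)=\bigl(v,\ \pi(Jg_1^{-1}g_2)\,w\bigr).
\end{equation}
Thus Theorem \ref{thmA}(1) asks when $\pi(Jg_1^{-1}g_2)$ is Hilbert--Schmidt. For separated balls, $Jg_1^{-1}g_2$ is a dilation up to automorphisms of $\bD$, and dilations are diagonal on harmonic polynomials. If $g_i(\bD)$ has center $a_i$ and radius $r_i$, summing the squared eigenvalues gives
\begin{equation}\label{eq_norm}
\norm{C_{g_1,g_2}}^2=\frac{2\delta}{(4\delta^2-4)^{(d-1)/2}},
\qquad
\delta=\frac{|a_1-a_2|^2-r_1^2-r_2^2}{2r_1r_2}.
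\end{equation}
Tangency means $\delta=1$, so both directions of Theorem \ref{thmA}(1) come from this formula. Parts (2) and (3) then follow from one generating function for the products.

\bigskip
\begin{center}{\bf 0.3. Relation to earlier work}\end{center}

The definitions and the two theorems are due to Moriwaki. We also take from \cite{Mo1} the use of reproducing vectors, the approximation of a map by its shrinkings, and the test of Fock boundedness on coherent vectors and a grid of balls. The normal form in Lemma \ref{lem_normal} is classical, and a version of it is used in \cite[Proposition 1.17]{Mo1} for the unary operations. The formal proof of Theorem \ref{thmB}(1) is the same as in \cite{Mo1}.

The action of the compression semigroup of a ball by contractions is an instance of reflection positivity. It goes back to L\"uscher--Mack \cite{LM} and was treated for the kernel \eqref{eq_kernel} by Neeb--\'Olafsson \cite[Section 6]{NO}. Making two spheres concentric is a standard device, which Eisenriegler--Ritschel \cite{ER} applied to conformal field theory using the same invariant $\delta$. Reading a correlation function as an inner product across a sphere is radial quantization \cite{PRER}. The light-cone model is Dirac's \cite{Di}, and exponential generating functions for Wick products are standard \cite{Jan}.

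Our contribution is the use of \eqref{eq_key} for the higher operations, the formula \eqref{eq_norm}, and the construction of the state in Section \ref{sec_sphere}. For later work on the free field and its correlation functions see \cite{Mo3,Mo4}, and for two-dimensional disk algebras see \cite{Mo2,HT}. We do not revisit the results of \cite{Mo1} on closed ideals and clustering.

\medskip
Section \ref{sec_geom} contains the definitions and the one geometric lemma. Theorem \ref{thmA} is proved in Section \ref{sec_free} and Theorem \ref{thmB} in Section \ref{sec_kan}. These two sections are independent of each other.

\bigskip
\begin{center}\textbf{\large Notations}\end{center}

\begin{itemize}
\item[$B_r(a)$:] the open ball with center $a$ and radius $r$; $\bD=B_1(0)$.
\item[$D(q)$:] the dilation $x\mapsto qx$.
\item[$\Omega_g$:] the conformal factor of $g$, so that $|dg_x(v)|=\Omega_g(x)|v|$.
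\item[$\hot$:] the Hilbert tensor product; $\Sym^p\Hf$ is the space of symmetric tensors in $\Hf^{\hot p}$.
\item[$\norm{\cdot}_2$:] the Hilbert--Schmidt norm.
\end{itemize}

\section{Disk operad and M\"obius geometry}\label{sec_geom}

In this section $d\geq2$. Section \ref{sec_def} recalls the setting of \cite{Mo1}, and Section \ref{sec_cone} proves the normal form.

\subsection{Disk algebras with Hilbert space filtrations}\label{sec_def}

An object of $\Mfld$ is a compact codimension-zero submanifold $M$, possibly with boundary, of an oriented Riemannian $d$-manifold. A morphism $M\to M'$ is the germ along $M$ of an orientation-preserving conformal open embedding which sends $M$ into $M'$. The monoidal product is disjoint union. The full subcategory on the objects $\sqcup_n\oD$ is denoted by $\Disk$, and
\[
\CE(n)=\Hom(\sqcup_n\oD,\oD).
\]
For $d\geq3$, Liouville's theorem says that a conformal map on a connected open subset of $\R^d$ is M\"obius \cite{Mat}. This gives the description of $\CE(n)$ in the introduction.

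A $\CE$-algebra is a vector space $V$ with linear maps $\rho_n(g):V^{\otimes n}\to V$, $g\in\CE(n)$, which respect the identity, permutations and operadic composition. The operation of arity zero is a vector $\va$, the \emph{vacuum}. It is fixed by every $\rho_1(g)$. Let $\fG\subset\CE(1)$ be the group of orientation-preserving M\"obius maps of $\bD$ onto itself.

\begin{dfn}\label{def_filtration}
A \textbf{Hilbert space filtration} of $V$ is a chain $H^0\subset H^1\subset\cdots$ of separable Hilbert spaces, with isometric inclusions and union $V$, having the following properties. The vacuum lies in $H^0$. Each $H^k$ is stable under $\CE(1)$. Given $k_1,\dots,k_n$, there is $K$ such that every $\rho_n(g)$ induces a bounded operator $H^{k_1}\hot\cdots\hot H^{k_n}\to H^K$.

The conditions (U) and (D) are:
\begin{itemize}
\item[(U)] $\fG$ acts on each $H^k$ by a strongly continuous unitary representation.
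\item[(D)] For $0<q<1$, $\rho_1(D(q))$ is a self-adjoint contraction of each $H^k$, with finite Hilbert--Schmidt norm bounded independently of $k$. On each $H^k$ it tends strongly to the identity as $q\to1$.
\end{itemize}
We write $V_0$ for the space of vectors fixed by all $\rho_1(D(q))$.
\end{dfn}

\subsection{Balls on the light cone}\label{sec_cone}

We use the standard linear model of the M\"obius group \cite{Di,Mat}. Give $\R^d\oplus\R e\oplus\R\tau$ the Lorentz form for which the sum is orthogonal, $\R^d$ is Euclidean, $\langle e,e\rangle=1$ and $\langle\tau,\tau\rangle=-1$. Let $\cN$ be the cone of null vectors with positive $\tau$-coordinate. Its rays form $S^d=\R^d\cup\{\infty\}$, where $x\in\R^d$ is the ray through
\[
\sigma(x)=x+\tfrac{1-|x|^2}{2}\,e+\tfrac{1+|x|^2}{2}\,\tau.
\]
The M\"obius group is the group $\Gamma=\mathrm{O}^+(d+1,1)$ of isometries preserving $\cN$. Its orientation-preserving subgroup is $\Gamma^+=\mathrm{Conf}^+(S^d)$, and $g\sigma(x)=\Omega_g(x)^{-1}\sigma(gx)$. The inversion $J$ is the reflection $e\mapsto-e$. Direct calculation gives
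\begin{equation}\label{eq_cone}
-2\langle\sigma(x),\sigma(y)\rangle=|x-y|^2,\qquad
-2\langle\sigma(x),J\sigma(y)\rangle=1-2x\cdot y+|x|^2|y|^2.
\end{equation}

A vector $n$ with $\langle n,n\rangle=1$ defines the round ball $\{\langle\,\cdot\,,n\rangle>0\}\subset S^d$. The ball determines $n$, because the null vectors over its boundary span $n^\perp$. The vector of $\bD$ is $e$, and hence that of $g(\bD)$ is $ge$. In particular, the stabilizer $\Gamma_0$ of $\bD$ is the stabilizer of $e$. It commutes with $J$, and $\fG=\Gamma_0\cap\Gamma^+=\mathrm{SO}^+(d,1)$.

The vector of $B_r(a)$ is $\frac1r\sigma(a)+\frac r2(e-\tau)$, since this is a unit vector whose product with $\sigma(y)$ is $(r^2-|y-a|^2)/2r$. Two consequences are
\begin{align}
D(q)e&=(\cosh t)\,e+(\sinh t)\,\tau &&\text{if }q=\exp(-t),\label{eq_De}\\
-\langle g_1e,g_2e\rangle&=\frac{|a_1-a_2|^2-r_1^2-r_2^2}{2r_1r_2}&&\text{if }g_i(\bD)=B_{r_i}(a_i).\label{eq_delta}
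\end{align}

\begin{lem}\label{lem_normal}
Let $h\in\Gamma$ satisfy $h(\oD)\subset\bD$. Then $h=u_1D(q)u_2$ with $u_1\in\fG$, $u_2\in\Gamma_0$ and $q=\exp(-t)$, where $t>0$ and $\cosh t=\langle he,e\rangle$. If $h\in\Gamma^+$, then $u_2\in\fG$.
\end{lem}

\begin{proof}
Write $he=ce+y+b\tau$ with $y\in\R^d$. A point $\theta\in\partial\bD$ is not in $h(\oD)$, so $0>\langle\sigma(\theta),he\rangle=\theta\cdot y-b$. Hence $|y|<b$. The group $\fG$ is transitive on the future unit timelike vectors of $e^\perp$, so $y+b\tau=(\sinh t)\,u_1\tau$ for some $t>0$ and $u_1\in\fG$. From $\langle he,he\rangle=1$ we get $c=\pm\cosh t$.

The ray through $u_1\tau-e$ lies outside $\bD$, and hence outside $h(\oD)$. This says $-\sinh t-c<0$, so $c=\cosh t$. By \eqref{eq_De}, $he=u_1D(q)e$. Therefore $u_2=D(q)^{-1}u_1^{-1}h$ fixes $e$.
\end{proof}

\section{The free scalar field}\label{sec_free}

In this section $d\geq3$ and $\nu=\frac{d-2}{2}>0$. We work over $\R$; the complex algebra is obtained by complexification. Section \ref{sec_unary} defines $\pi$, and the next three sections prove the three parts of Theorem \ref{thmA}.

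\subsection{The compression semigroup}\label{sec_unary}

Let $\Harm_n$ be the space of harmonic polynomials on $\R^d$ that are homogeneous of degree $n$. Let $Z_n(x,y)$ be its reproducing kernel for the $L^2$ product of the uniform probability measure on $S^{d-1}$. We use two classical formulas, valid for $|q|<1$ and $x,y\in\bD$:
\begin{equation}\label{eq_classical}
\begin{split}
\sum_{n\geq0}(\dim\Harm_n)\,q^n&=\frac{1-q^2}{(1-q)^d},\\
\sum_{n\geq0}\frac{\nu}{n+\nu}Z_n(x,y)&=(1-2x\cdot y+|x|^2|y|^2)^{-\nu}.
\end{split}
\end{equation}
The first is the dimension formula for spherical harmonics. The second combines the identity $Z_n(x,y)=\frac{n+\nu}{\nu}C_n^\nu(x\cdot y)$ for unit vectors with the generating function of the Gegenbauer polynomials $C_n^\nu$ \cite[Chapter 1]{DX}.

Give $\Harm_n$ the $L^2$ product multiplied by $(n+\nu)/\nu$, and let $\Hf$ be the Hilbert direct sum of these spaces. By \eqref{eq_classical}, the vectors
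\[
E_x=\sum_{n\geq0}\frac{\nu}{n+\nu}Z_n(x,\cdot)\qquad(x\in\bD)
\]
belong to $\Hf$ and satisfy \eqref{eq_kernel}. They span a dense subspace. Indeed, if $f=\sum f_n$ is orthogonal to all of them, then $\sum s^nf_n(x)=(f,E_{sx})=0$ for $|s|<1$ and $x\in\bD$, so every $f_n$ vanishes.

To absorb the conformal factors, put $E_\xi=\lambda^{-\nu}E_x$ for $\xi=\lambda\sigma(x)$ with $\lambda>0$ and $x\in\bD$. Put also $G(\xi,\eta)=(-2\langle\xi,\eta\rangle)^{-\nu}$, which is $\Gamma$-invariant. By \eqref{eq_cone},
\begin{equation}\label{eq_gram}
(E_\xi,E_\eta)=G(\xi,J\eta).
\end{equation}
In particular, $\xi\mapsto E_\xi$ is norm continuous.

\begin{prop}\label{prop_pi}
For each $h\in\Gamma$ with $h(\bD)\subset\bD$ there is a unique operator $\pi(h)$ on $\Hf$ with $\norm{\pi(h)}\leq1$ and $\pi(h)E_\xi=E_{h\xi}$. The map $\pi$ is a strongly continuous monoid homomorphism. It is orthogonal on $\Gamma_0$, and $\pi(D(q))$ is multiplication by $q^{n+\nu}$ on $\Harm_n$.
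\end{prop}

\begin{proof}
An element of $\Gamma_0$ commutes with $J$. It therefore permutes the vectors $E_\xi$ and preserves their inner products \eqref{eq_gram}, which defines an orthogonal operator. For $0<q\leq1$, multiplication by $q^{n+\nu}$ on $\Harm_n$ has norm at most one and sends $E_x$ to $q^\nu E_{qx}=E_{D(q)\sigma(x)}$. By Lemma \ref{lem_normal}, $\pi(h)$ thus exists whenever $h(\oD)\subset\bD$.

For general $h$, this applies to $hD(s)$ with $s<1$. For every finite sum we obtain
\[
\Bigl\lVert\sum c_iE_{hD(s)\xi_i}\Bigr\rVert\leq\Bigl\lVert\sum c_iE_{\xi_i}\Bigr\rVert.
\]
Letting $s\to1$ shows that $\pi(h)$ is well defined with norm at most one. Uniqueness, multiplicativity and strong continuity hold on the vectors $E_\xi$, and extend by density and the uniform bound.
\end{proof}

\subsection{The Wick contraction}\label{sec_wick}

In terms of the cone, \eqref{eq_C} reads
\begin{equation}\label{eq_Ccone}
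C_{g_1,g_2}(E_\xi\otimes E_\eta)=G(g_1\xi,g_2\eta).
\end{equation}

\begin{thm}\label{thm_wick}
Let $(g_1,g_2)\in\CEe(2)$. A bounded functional on $\Hf\hot\Hf$ satisfying \eqref{eq_Ccone} exists if and only if $(g_1,g_2)\in\CE(2)$. It is then given by \eqref{eq_key}, and its norm by \eqref{eq_norm}.
\end{thm}

\begin{proof}
The open ball $g_1^{-1}g_2(\bD)$ misses $\bD$, so $h=Jg_1^{-1}g_2$ maps $\bD$ into $\bD$. By \eqref{eq_gram},
\[
(E_\xi,\pi(h)E_\eta)=G(\xi,g_1^{-1}g_2\eta)=G(g_1\xi,g_2\eta).
\]
By density, the only possible functional is therefore $v\otimes w\mapsto(v,\pi(h)w)$. Its values on a product orthonormal basis are the matrix entries of $\pi(h)$. So it is bounded on $\Hf\hot\Hf$ exactly when $\pi(h)$ is Hilbert--Schmidt, and its norm is then $\norm{\pi(h)}_2$.

Suppose that the closed balls are disjoint. Then $h(\oD)\subset\bD$, and Lemma \ref{lem_normal} gives $h=u_1D(q)u_2$ with $q=\exp(-t)$. Here $\cosh t=\langle he,e\rangle=-\langle g_1e,g_2e\rangle=\delta$ by \eqref{eq_delta}. The operators $\pi(u_i)$ are orthogonal, so \eqref{eq_classical} gives
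\[
\norm{\pi(h)}_2^2=\sum_{n\geq0}(\dim\Harm_n)\,q^{2n+2\nu}
=\frac{q^{d-2}(1+q^2)}{(1-q^2)^{d-1}}
=\frac{2\cosh t}{(2\sinh t)^{d-1}}.
\]
This is \eqref{eq_norm}.

Suppose that the closed balls touch, so that $-\langle g_1e,g_2e\rangle=1$. For $s<1$ the pair $(g_1,g_2D(s))$ lies in $\CE(2)$, and
\[
\norm{\pi(h)}_2\geq\norm{\pi(h)\pi(D(s))}_2=\norm{C_{g_1,g_2D(s)}}.
\]
As $s\to1$, the invariant $-\langle g_1e,g_2D(s)e\rangle$ of this pair tends to $1$. By \eqref{eq_norm} the right-hand side tends to infinity, so $\pi(h)$ is not Hilbert--Schmidt.
\end{proof}

We write $C_{g_1,g_2}(v,w)$ for $C_{g_1,g_2}(v\otimes w)$. For $k,f_1,f_2\in\CE(1)$, \eqref{eq_Ccone} and density give
\begin{equation}\label{eq_cov}
\begin{split}
C_{g_1,g_2}(v,w)&=C_{g_2,g_1}(w,v),\\
C_{kg_1f_1,\,kg_2f_2}(v,w)&=C_{g_1,g_2}(\pi(f_1)v,\pi(f_2)w).
\end{split}
\end{equation}

\subsection{Construction of the algebra}\label{sec_algebra}

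Let $V$ and $H^k$ be as in Theorem \ref{thmA}, and let $\va=1\in\Sym^0\Hf$. For $v\in\Hf$ and a formal variable $t$, set
\[
\cE(tv)=\sum_{p\geq0}\frac{t^p}{\sqrt{p!}}\,v^{\otimes p}\in V[[t]].
\]

\begin{thm}\label{thm_algebra}
There is a unique $\CE$-algebra structure on $V$ with Hilbert space filtration $(H^k)$ such that
\begin{equation}\label{eq_gen}
\rho_n(g)\bigl(\cE(tv_1),\dots,\cE(tv_n)\bigr)
=\exp\Bigl(t^2\sum_{i<j}C_{g_i,g_j}(v_i,v_j)\Bigr)\,
\cE\Bigl(t\sum_i\pi(g_i)v_i\Bigr)
\end{equation}
for all $g=(g_1,\dots,g_n)\in\CE(n)$ and $v_i\in\Hf$. It satisfies (U), (D) and $V_0=\R\va$.
\end{thm}

\begin{proof}
\emph{The operations.} Formula \eqref{eq_gen} prescribes the image of $v_1^{\otimes p_1}\otimes\cdots\otimes v_n^{\otimes p_n}$, through the part of the right-hand side that has degree $p_i$ in $v_i$ for each $i$. This part is a finite linear combination, with coefficients independent of the $v_i$, of the vectors
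\[
\prod_{i<j}C_{g_i,g_j}(v_i,v_j)^{k_{ij}}\cdot
S\bigl((\pi(g_1)v_1)^{\otimes l_1}\otimes\cdots\otimes(\pi(g_n)v_n)^{\otimes l_n}\bigr).
\]
Here $S$ is the symmetrization, $k_{ij}=k_{ji}$, and $l_i+\sum_{j\neq i}k_{ij}=p_i$. Each such vector is obtained from $v_1^{\otimes p_1}\otimes\cdots\otimes v_n^{\otimes p_n}$ by permuting the factors, applying a tensor product of the bounded maps $C_{g_i,g_j}$ and $\pi(g_i)$, and symmetrizing. We thus obtain bounded operators
\[
\Sym^{p_1}\Hf\hot\cdots\hot\Sym^{p_n}\Hf\longrightarrow H^{p_1+\cdots+p_n}
\]
satisfying \eqref{eq_gen}. They are unique, because the powers $v^{\otimes p}$ span a dense subspace of $\Sym^p\Hf$. For the same reason, identities between operations can be checked on the series $\cE(tv)$.

\emph{The operad axioms.} The unit axiom is clear, and equivariance follows from \eqref{eq_cov}. So it suffices to insert $f\in\CE(m)$, $m\geq0$, in the last slot of $g\in\CE(n)$. Take $w_1,\dots,w_m\in\Hf$ and put $v_n=\sum_a\pi(f_a)w_a$. Applying \eqref{eq_gen} twice, we find that $\rho_n(g)\circ_n\rho_m(f)$ sends
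\[
\cE(tv_1)\otimes\cdots\otimes\cE(tv_{n-1})\otimes\cE(tw_1)\otimes\cdots\otimes\cE(tw_m)
\]
to the right-hand side of \eqref{eq_gen} multiplied by $\exp\bigl(t^2\sum_{a<b}C_{f_a,f_b}(w_a,w_b)\bigr)$. By \eqref{eq_cov} and Proposition \ref{prop_pi},
\begin{gather*}
C_{f_a,f_b}=C_{g_nf_a,\,g_nf_b},\qquad
C_{g_i,g_n}(v_i,v_n)=\sum_aC_{g_i,\,g_nf_a}(v_i,w_a),\\
\pi(g_n)v_n=\sum_a\pi(g_nf_a)w_a.
\end{gather*}
After these substitutions the result is \eqref{eq_gen} for $g\circ_nf$.

\emph{The conditions (U) and (D).} We have $\rho_1(g)=\bigoplus_p\pi(g)^{\otimes p}$. Hence each $H^k$ is stable, and (U) and the strong continuity in (D) follow from Proposition \ref{prop_pi}. Choose an orthonormal basis of each $\Harm_n$. The symmetrized monomials in these vectors are orthogonal eigenvectors of $\rho_1(D(q))$ and span a dense subspace. For $q<1$, the vacuum has eigenvalue $1$ and all other eigenvalues lie in $(0,q^\nu]$. So the dilations are self-adjoint contractions, and $V_0=\R\va$. The sum of all the eigenvalues is
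\[
\prod_{n\geq0}(1-q^{n+\nu})^{-\dim\Harm_n},
\]
which is finite by \eqref{eq_classical}. It bounds the squared Hilbert--Schmidt norm on every $H^k$.
\end{proof}

\begin{rem}
This is the algebra $(\Sym\Hf,\rho^\Psi)$ of \cite[Section 2.5]{Mo1}. There one exponentiates the operator that sends $v^{\otimes p}\otimes w^{\otimes p'}$ to $pp'\,C(v,w)\,v^{\otimes(p-1)}\otimes w^{\otimes(p'-1)}$, then applies the $\pi(g_i)$ and symmetrizes. That operator multiplies $\exp(tv)\otimes\exp(tw)$ by $t^2C(v,w)$. The normalization $\Psi$, which is $\sqrt{p!}$ on $\Sym^p\Hf$, turns $\exp(tv)$ into $\cE(tv)$. Hence $\rho^\Psi$ satisfies \eqref{eq_gen}.

With the vacuum in all other slots, the component of $\rho_n(g)$ from the $i$-th and $j$-th copies of $\Hf$ to $\Sym^0\Hf$ is $C_{g_i,g_j}$. By Theorem \ref{thm_wick}, the operation \eqref{eq_gen} attached to $g\in\CEe(n)$ can therefore be bounded on the stages of the filtration only if $g\in\CE(n)$.
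\end{rem}

\subsection{Unboundedness on the Fock space}\label{sec_fock}

\begin{thm}\label{thm_fock}
If $\rho_n(g)$ extends to a bounded operator $\cF^{\hot n}\to\cF$, then
\begin{equation}\label{eq_ineq}
\Bigl\lVert\sum_i\pi(g_i)v_i\Bigr\rVert^2+\sum_{i\neq j}C_{g_i,g_j}(v_i,v_j)\leq\sum_i\norm{v_i}^2
\end{equation}
for all $v_i\in\Hf$. For some $n$ and some $g\in\CE(n)$, this inequality fails.
\end{thm}

\begin{proof}
For every real $t$ the series $\cE(tv)$ converges absolutely in $\cF$, and $\norm{\cE(tv)}^2=\exp(t^2\norm{v}^2)$. A bounded extension $R$ can be applied term by term, so \eqref{eq_gen} holds for $R$ and all real $t$. Let $A$ and $B$ be the left and right sides of \eqref{eq_ineq}. Taking squared norms gives $\exp(t^2A)\leq\norm{R}^2\exp(t^2B)$ for all $t$. Hence $A\leq B$.

Now let $L\geq2$, $n=L^d$ and $r=1/(3dL)$. Let $a_1,\dots,a_n$ be the points of the grid $3r\{0,\dots,L-1\}^d$, and put $g_i(x)=rx+a_i$. We have $|a_i|+r\leq d^{-1/2}+r<1$, and $3r\leq|a_i-a_j|<2$ for $i\neq j$. Thus $g\in\CE(n)$. Take each $v_i$ to be the unit vector $E_0$. By \eqref{eq_C}, $C_{g_i,g_j}(E_0,E_0)\geq(r/2)^{d-2}$. So \eqref{eq_ineq} would give $n(n-1)(r/2)^{d-2}\leq n$, that is,
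\[
L^d-1\leq(6dL)^{d-2}.
\]
This is false for large $L$.
\end{proof}

Theorems \ref{thm_wick}, \ref{thm_algebra} and \ref{thm_fock} together prove Theorem \ref{thmA}.

\section{Left Kan extension and the sphere}\label{sec_kan}

In this section $d\geq2$, and $V$ is any complex $\CE$-algebra with Hilbert space filtration. Inner products are linear in the second variable.

\subsection{Monoidality and states}

We use the following general fact. Let $\mathcal{C}$ be an essentially small symmetric monoidal category with finite colimits, which the tensor product preserves in each variable. Then $\operatorname{Ind}(\mathcal{C})$ is cocomplete, and the tensor product extends to it and preserves all small colimits in each variable \cite[Section 6.1]{KS}, \cite[Corollary 4.8.1.14]{Lu}.

This applies to the category $\Hilb$ of separable Hilbert spaces and bounded operators. It has finite direct sums, and the cokernel of $T$ is the projection onto $(\operatorname{ran}T)^\perp$. The functor $K\hot-$ preserves both, since the closure of the range of $\mathrm{id}_K\hot T$ is $K\hot\overline{\operatorname{ran}T}$.

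\begin{proof}[Proof of Theorem \ref{thmB}(1)]
By Definition \ref{def_filtration}, the $\rho_n(g)$ are morphisms between tensor powers of the ind-object $(H^k)$. They define a symmetric monoidal functor $V:\Disk\to\Ind$, whose left Kan extension is
\begin{equation}\label{eq_colim}
\Lan_V(M)=\colim_{(\sqcup_n\oD\to M)\in\Disk/M}V^{\otimes n}.
\end{equation}
A disk is connected, so disjoint union is an equivalence
\[
\Disk/M\times\Disk/M'\simeq\Disk/(M\sqcup M').
\]
Since the tensor product preserves colimits in each variable, the canonical map $\Lan_V(M)\otimes\Lan_V(M')\to\Lan_V(M\sqcup M')$ is an isomorphism. Also $\Lan_V(\emptyset)=\C$. These isomorphisms are induced by the monoidal structure of $V$, so they are associative and symmetric.
\end{proof}

By \eqref{eq_colim}, a morphism $\Lan_V(M)\to\C$ is the same as a \textbf{continuous state} on $M$. This is a family of functionals $\chi(f):V^{\otimes n}\to\C$, indexed by the morphisms $f:\sqcup_n\oD\to M$, such that each $\chi(f)$ is bounded on every $H^{k_1}\hot\cdots\hot H^{k_n}$ and
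\begin{equation}\label{eq_state}
\chi(f\circ\psi)=\chi(f)\circ V(\psi)\qquad\text{for all morphisms $\psi$ of $\Disk$.}
\end{equation}
A state on $S^d$ is \emph{invariant} if $\chi(gf)=\chi(f)$ for all $g\in\Gamma^+$.

\subsection{The invariant state on the sphere}\label{sec_sphere}

\begin{proof}[Proof of Theorem \ref{thmB}(2)]
\emph{Step 1: the vacuum.} Choose $g$ with $(D(\frac12),g)\in\CE(2)$. Then $\rho_1(D(\frac12))v=\rho_2(D(\frac12),g)(v,\va)$. Taking $0\neq v\in V_0$ shows that $\va\neq0$. Hence $V_0=\C\va$.

Let $h\in\Gamma^+$ satisfy $h(\oD)\subset\bD$, and write $h=u_1D(q)u_2$ as in Lemma \ref{lem_normal}. Each factor fixes $\va$ and is unitary or self-adjoint, so its adjoint also fixes $\va$. Therefore
\begin{equation}\label{eq_vac}
(\va,\rho_1(h)v)=(\va,v)\qquad(v\in V).
\end{equation}

\emph{Step 2: existence.} Fix $f:\sqcup_n\oD\to S^d$, and let $X$ be the image of the closed disks. Call $g\in\Gamma^+$ \emph{admissible} if the open ball $O_g=g^{-1}(S^d\setminus\oD)$ misses $X$. Every round open ball in $S^d\setminus X$ is of this form. For admissible $g$ we have $gf\in\CE(n)$, and we put
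\[
\chi_g=(\va,\rho_n(gf)(\,\cdot\,)).
\]
We claim that $\chi_g$ does not depend on $g$.

If $\overline{O_{g'}}\subset O_g$, then $g'g^{-1}$ maps $\oD$ into $\bD$, so $\chi_{g'}=\chi_g$ by \eqref{eq_vac}. Two open balls that meet contain the closure of a third. Hence the rule $p\mapsto\chi_g$ for $p\in O_g$ is a well-defined, locally constant function on $S^d\setminus X$.

The germ $f$ is represented by an embedding $(f_1,\dots,f_n)$ of $n$ copies of $B_{1+\varepsilon}(0)$. Each shell $f_i(\{1<|x|<1+\varepsilon\})$ misses $X$, and it is connected because $d\geq2$. Our function is therefore constant on each shell. Extend it over each disk by that constant. The result is locally constant on $S^d$, hence constant, which proves the claim.

The shells also show that $X\neq S^d$, so admissible elements exist. Put $\chi_S(f)=\chi_g$. This functional is bounded on the stages of the filtration because $\rho_n(gf)$ is. An element that is admissible for $f$ is admissible for $f\circ\psi$, which gives \eqref{eq_state}. For $k\in\Gamma^+$, the element $gk^{-1}$ is admissible for $kf$, which gives invariance. For $f\in\CE(n)$ we may take $g=\mathrm{id}$, so $\chi_S$ restricts on the disk to the vacuum expectation value $(\va,\rho_n(f)(\,\cdot\,))$. Its value on the empty configuration is $\norm{\va}^2\neq0$.

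\emph{Step 3: uniqueness.} Let $\chi$ be an invariant continuous state. Let $\iota:\oD\to S^d$ be the inclusion, and put $\lambda=\chi(\iota)$. Since $\iota\circ D(q)=D(q)\circ\iota$, invariance and \eqref{eq_state} give $\lambda\circ\rho_1(D(q))=\lambda$. The dilations are self-adjoint, so the vector representing $\lambda$ on $H^k$ lies in $V_0=\C\va$. Thus $\lambda=c\,(\va,\cdot\,)$, where $c=\lambda(\va)/\norm{\va}^2$ is independent of $k$. For any $f$ and any admissible $g$,
\[
\chi(f)=\chi(gf)=\lambda\circ\rho_n(gf)=c\,\chi_S(f).\qedhere
\]
\end{proof}

\begin{rem}
In \cite[Lemmas 3.19 and 3.20]{Mo1}, independence of $g$ is derived by writing any $g$ with $\infty\notin g(\partial\bD)$ as an element of $\fG$ followed by a similarity. No such factorization exists when $\infty\in g(\bD)$, because the composite maps $\bD$ onto a bounded ball. Step 2 covers this case as well.
\end{rem}

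\end{document}
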